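\documentclass[12pt,letterpaper,reqno,oneside]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Xr}{\mathscr{X}}
\newcommand{\Sr}{\mathscr{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Tor}{Tor}
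\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[]{A short proof of the implicitization theorem for coefficient ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13D02, 14Q10, 14M25}
\keywords{Implicitization, moving surfaces, coefficient ideal, Koszul homology}

\begin{abstract}
Chen and Wang showed that the implicit equation of a hypersurface parametrized by a toric variety can be read off from the linear and quadratic syzygies whose coefficients lie in a suitable ideal, and that such an ideal always exists for surfaces. We give a short proof of their theorem, valid in every degree that their proof covers. One Koszul complex of sheaves replaces the approximation complexes, symmetric modules and spectral sequences of the original argument. The proof also removes several hypotheses, gives an explicit degree that always works, and shows that the criterion for the matrix to be square is necessary as well as sufficient.
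\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To implicitize a parametrized hypersurface is to find the polynomial that vanishes on it. Classical resultants express this polynomial as a determinant, but they vanish identically when the parametrization has base points. The method of moving surfaces of Sederberg and Chen \cite{SC95} builds a matrix from the syzygies of the parametrization instead, and often survives the presence of base points. The difficulty is to prove that it does.

\medskip
We work in the setting of Chen and Wang \cite{CW26}. Let $\Xr$ be a complete simplicial toric variety of dimension $n\geqslant2$ over an algebraically closed field $k$ of any characteristic. (Completeness is implicit in \cite{CW26}, for instance in the degree formula.) Denote by $R$ its Cox ring, by $G$ its class group and by $B$ the irrelevant ideal, and put $S=k[x_0,\dots,x_{n+1}]$. Forms $\mathbf f=(f_0,\dots,f_{n+1})$ of one degree $\gamma\in G$ generate an ideal $I\subset R$ and define a rational map
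$$\phi:\Xr\dashrightarrow\PP^{n+1}.$$
Throughout, $\phi$ is generically finite and the base locus $V(I)$ is a finite set of smooth points of $\Xr$. The closure $\Sr$ of the image is defined by an irreducible form $H\in S$.

Fix a homogeneous ideal $J\subset R$ and a degree $\mu\in G$. The moving surfaces with coefficients in $J_\mu$ form the graded $S$-module
$$Q_\mu=\bigoplus_{m\geqslant1}Q_{\mu,m}=\{F\in J_\mu\otimes_kS\mid F(f_0,\dots,f_{n+1})=0\},$$
where $m$ is the degree in the $x_i$. Take a basis $L_1,\dots,L_l$ of $Q_{\mu,1}$, lifts $L_{l+1},\dots,L_c$ of a basis of $Q_{\mu,2}/S_1Q_{\mu,1}$, and a basis $b_1,\dots,b_q$ of $J_\mu$. The \emph{quadratic matrix} $\MM_\mu$ is the matrix over $S$ with
$$(b_1\ \cdots\ b_q)\,\MM_\mu=(L_1\ \cdots\ L_c).$$

\medskip
For $J=R$, the method was first justified by Cox, Goldman and Zhang \cite{CGZ00}, for surfaces without base points. Base points that are local complete intersections (l.c.i.) were treated in \cite{BCD03,AHW05} by means of regularity bounds, and toric surfaces in \cite{KD06}. Approximation complexes entered the subject in \cite{BJ03} and underlie the later results of \cite{BCS10,Bot11,BC21}.

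Developing an idea of \cite{ZSCC03}, Chen and Wang dispense with the l.c.i.\ assumption by shrinking $J$. A homogeneous ideal $J$ is a \emph{coefficient ideal} of $I$ if:
\begin{itemize}
\item[(C1)] for each $\pf\in V(I)$ there are $h_1,\dots,h_n\in I_\pf$ with $I_\pf J_\pf=(h_1,\dots,h_n)J_\pf$;
\item[(C2)] $I\subset J$;
\item[(C3)] $J$ equals its saturation $J^{\sat}=J:B^\infty$.
\end{itemize}
Here $I_\pf$ and $J_\pf$ are the induced ideals of $\Oc_{\Xr,\pf}$. The two further conditions listed in \cite{CW26} follow from these three; see Proposition \ref{prop:local}. We call $\mu$ \emph{admissible} for $J$ if:
\begin{itemize}
\item[(A1)] $H^2_B(J)_\mu=0$, and $H^p_B(R)_{\mu-(p-2)\gamma}=0$ for $p\geqslant3$;
\item[(A2)] $H^0_B(J/IJ)_{\mu+\gamma}=0$;
\item[(A3)] $H^p_B(R)_{\mu-(p-1)\gamma}=0$ for $2\leqslant p\leqslant n$.
\end{itemize}
Each of these is among the hypotheses of \cite[Theorem 3.8]{CW26}, which specifies the degrees $\mu$ meant in the main theorem of that paper.

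\medskip
Our purpose is a short proof of that main theorem, \cite[Theorem 1.1]{CW26}, in the following slightly stronger form.

\begin{thm}\label{thm:main}
\leavevmode
\begin{itemize}
\item[i)] Let $J$ be a coefficient ideal of $I$. Then $n\gamma$ is admissible, and for every admissible $\mu$ the maximal minors of $\MM_\mu$ have greatest common divisor $H^{\deg(\phi)}$.
\item[ii)] If $n=2$, then $I$ has a coefficient ideal, so that $\mathrm{i)}$ applies whatever the base points are.
\item[iii)] Let $\mathbf f'$ consist of $n+1$ generic $k$-linear combinations of the $f_i$, and let $\Syz(\mathbf f';J)_\mu$ be the space of their syzygies with coefficients in $J_\mu$. For $J$ and $\mu$ as in $\mathrm{i)}$, the matrix $\MM_\mu$ is square if and only if $\Syz(\mathbf f';J)_\mu=0$.
\end{itemize}
\end{thm}

The assumptions $H^0_B(R/I)_{\mu+\gamma}=0$ and $J_\mu\neq0$ of \cite{CW26} are not needed, nor is $R_{\mu-\gamma}=0$ in iii). For l.c.i.\ tensor product surfaces, an equivalence as in iii) is due to Bus\'e and Chen \cite{BC21}.

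\medskip
The proof in \cite{CW26} reaches the Rees module through the symmetric module. It computes the local cohomology of the Koszul cycles, feeds it into the spectral sequences of an approximation complex, identifies the torsion of the symmetric module, and finds the exponent of $H$ by comparison with the case $J=R$. We construct no resolution. The theorem only concerns the rank of one graded $S$-module $N$ and the degrees of its generators, relations and second syzygies. The degrees are bounded by two short lemmas on a Koszul complex, and the rank comes from an Euler characteristic.

The tools are classical. Computing syzygies from Koszul complexes of sheaves is Green's method \cite{Gre84}. Lemma \ref{lem:chase} is Mumford's regularity argument \cite[Lecture 14]{Mum66}, applied as in \cite{GLP83} to a complex that is exact only off a small set. Our complex is modelled on the Skoda complex of multiplier ideals \cite[Section 9.6]{Laz04}, and $N$ is a module version of the saturated special fiber ring of \cite{BCD20}. For ii) we use integral closures where \cite{CW26} uses Lipman's adjoint ideals \cite{Lip94}. The property required is due to Lipman and Teissier \cite{LT81}, and we include its standard proof. Our contribution is to see that (C1) and (C2) give exactly the local exactness these tools need (Lemma \ref{lem:local}), and that the whole theorem follows.

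\medskip
Section \ref{sec:pre} fixes notation and states the standard facts we use. Sections \ref{sec:quadratic}, \ref{sec:ideal} and \ref{sec:size} prove parts i), ii) and iii), in this order. Section \ref{sec:ex} works out an example by hand.

\section{Preliminaries}\label{sec:pre}

\subsection{Toric varieties}
We abbreviate $H^i(\Xr,-)$ to $H^i(-)$. For a homogeneous ideal $\af\subset R$ and $\nu\in G$, the subsheaf $\widetilde{\af(\nu)}$ of $\Oc(\nu)=\widetilde{R(\nu)}$ satisfies
\begin{equation}\label{eq:coh}
H^0(\widetilde{\af(\nu)})=(\af^{\sat})_\nu,\qquad H^i(\widetilde{\af(\nu)})=H^{i+1}_B(\af)_\nu\quad(i\geqslant1);
\end{equation}
see \cite[Section 1]{Mus02}.

The sheaf $\Oc(\gamma)$ is invertible, because some $f_i$ trivializes it near any point outside $V(I)$, and $\Xr$ is smooth along $V(I)$. It is nef, because no curve lies in $V(I)$. On a complete toric variety a nef line bundle is globally generated \cite[Theorem 3.1]{Mus02}, and therefore has no higher cohomology, by Demazure's vanishing theorem (\cite[\S7]{Dan78}, \cite[Theorem 9.2.3]{CLS11}). Thus
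\begin{equation}\label{eq:demazure}
H^i(\Oc(j\gamma))=0\qquad(i\geqslant1,\ j\geqslant0).
\end{equation}
We also use the degree formula \cite[Proposition 4.4]{Ful98}, in which $e$ is the Hilbert--Samuel multiplicity:
\begin{equation}\label{eq:degree}
\deg(\phi)\deg(H)=(\Oc(\gamma)^n)-\sum_{\pf\in V(I)}e(I_\pf).
\end{equation}

\subsection{Rees modules}
Given a coefficient ideal $J$ and $\mu\in G$, set
$$\Fc_m=\begin{cases}\widetilde{(I^mJ)(\mu+m\gamma)}&\text{if }m\geqslant0,\\ \Oc(\mu+m\gamma)&\text{if }m<0,\end{cases}
\qquad\qquad N=\bigoplus_{m\geqslant0}H^0(\Fc_m).$$
Multiplication by $f_i$ sends $\Fc_m$ into $\Fc_{m+1}$; for $m=-1$ this is (C2). Letting $x_i$ act as $f_i$ makes $\bigoplus_{m\in\ZZ}\Fc_m$ a sheaf of graded $S$-modules, and makes $N$ a graded $S$-module annihilated by $H$.

By \eqref{eq:coh} and (C3) we have $N_0=J_\mu$ and $N_1=(IJ)^{\sat}_{\mu+\gamma}\subset J_{\mu+\gamma}$. The natural map $J_\mu\otimes_kS\to N$ has kernel $Q_\mu$. Its image is $\bigoplus_{m\geqslant0}(I^mJ)_{\mu+m\gamma}$, the strand of degree $\mu$ of the Rees module. Again by \eqref{eq:coh}, the admissibility conditions read
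\begin{itemize}
\item[(A1)] $H^i(\Fc_{1-i})=0$ for all $i\geqslant1$;
\item[(A2)] $N_1=S_1N_0$;
\item[(A3)] $H^i(\Fc_{-i})=0$ for $1\leqslant i\leqslant n-1$.
\end{itemize}
We shall use them only in this form.

\subsection{Determinants}\label{ssec:det}
Let $\MM$ be a matrix over $S$ whose cokernel $M$ is annihilated by $H$, and let $r$ be the rank of $M$ over $S/(H)$. Then the maximal minors of $\MM$ have greatest common divisor $H^r$. Indeed, for an irreducible $P\in S$, the Smith normal form over the discrete valuation ring $S_{(P)}$ shows that the exponent of $P$ in this divisor is the length of $M_{(P)}$. That length is $r$ if $(P)=(H)$, and zero otherwise.

\subsection{Koszul complexes}
Let $\Kc^m_\bullet$ be the part of degree $m$ of the Koszul complex of $x_0,\dots,x_{n+1}$ on $\bigoplus_{j\in\ZZ}\Fc_j$. Its terms are
$$\Kc^m_p=\textstyle\bigwedge^pS_1\otimes_k\Fc_{m-p}\qquad(0\leqslant p\leqslant n+2).$$
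If $m>p$, the terms in positions $p+1$, $p$, $p-1$ involve only sheaves $\Fc_j$ with $j\geqslant0$. Hence
\begin{equation}\label{eq:tor}
\Tor^S_p(N,k)_m=H_p\bigl(H^0(\Kc^m_\bullet)\bigr)\qquad(m>p).
\end{equation}
For $p=0,1,2$, the graded vector space $\Tor^S_p(N,k)$ records the minimal generators, relations and second syzygies of $N$, respectively.

\section{Quadratic and linear matrices}\label{sec:quadratic}

In this section $J$ is a coefficient ideal of $I$.

\subsection{Quadratic matrix representations}
We begin with the exactness of $\Kc^m_\bullet$, which holds for every $\mu$.

\begin{lem}\label{lem:local}
The homology sheaves $\Hc_p(\Kc^m_\bullet)$ are supported on $V(I)$, and they vanish for $m>p$.
\end{lem}

\begin{proof}
Near a point outside $V(I)$ some $f_i$ does not vanish. By (C2) we have $\Fc_j=\Oc(\mu+j\gamma)$ there for all $j$, so $x_i$ acts bijectively on $\bigoplus_j\Fc_j$ and the Koszul complex is exact.

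Now let $(A,\mf)$ be the local ring at a base point $\pf$, and write $I,J$ for $I_\pf,J_\pf$. After trivializing $\Oc(\mu)$ and $\Oc(\gamma)$, the stalk of $\bigoplus_j\Fc_j$ is
$$E=\bigoplus_{j<0}At^j\oplus\bigoplus_{j\geqslant0}I^jJt^j\ \subset\ A[t,t^{-1}],$$
with $x_i$ acting as $f_it$. We must show that $H_p(\mathbf x;E)_m=0$ for $m>p$.

Each $h_i$ in (C1) is congruent modulo $\mf I$ to $g_i=y_i(\mathbf f)$ for some linear form $y_i\in S_1$. Put $K=(g_1,\dots,g_n)$. Then $IJ=KJ+\mf IJ$, so $IJ=KJ$ by Nakayama's lemma, and $I^jJ=K^jJ$ for all $j\geqslant0$. Since $I^2\subset IJ\subset K\subset\mf$, the $g_i$ are a system of parameters of the regular local ring $A$, hence a regular sequence. Therefore $\mathbf y=(y_1,\dots,y_n)$ is linearly independent, and $\bigoplus_{j\geqslant0}K^j/K^{j+1}$ is the polynomial ring $(A/K)[\mathbf y]$ by \cite[Theorem 1.1.8]{BH93}.

Put $D=A[Kt,t^{-1}]$. The chain of $k[\mathbf y]$-modules $E\subset D\subset tD\subset t^2D\subset\cdots$ has union $A[t,t^{-1}]$. As $K\subset J$, its successive quotients are
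$$D/E=\bigoplus_{j\geqslant0}K^j/K^jJ\cong(A/J)[\mathbf y],\qquad t^{a+1}D/t^aD\cong\bigoplus_{j\geqslant0}K^j/K^{j+1}\cong(A/K)[\mathbf y].$$
All of them are free over $k[\mathbf y]$. So $A[t,t^{-1}]/E$ is free as well, and $\mathbf y$ has no higher Koszul homology on it. Nor has $\mathbf y$ any on $A[t,t^{-1}]$, because the $g_i$ are a regular sequence. The long exact sequence gives $H_p(\mathbf y;E)=0$ for $p\geqslant1$.

Complete $\mathbf y$ to a basis $\mathbf y,z_1,z_2$ of $S_1$. The Koszul complex of $\mathbf y$ on $E$ resolves $E/\mathbf yE$, so
$$H_p(\mathbf x;E)_m\cong H_p(z_1,z_2;E/\mathbf yE)_m.$$
The right side is a subquotient of a sum of copies of $(E/\mathbf yE)_{m-p}$. This is zero for $m>p$, because $I^jJ=K\cdot I^{j-1}J$ for $j\geqslant1$.
\end{proof}

Next we pass to global sections.

\begin{lem}\label{lem:chase}
\leavevmode
\begin{itemize}
\item[i)] Let $r\in\ZZ$. If $H^i(\Fc_{r-i})=0$ for all $i\geqslant1$, then $H^i(\Fc_m)=0$ whenever $i\geqslant1$ and $i+m\geqslant r$.
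\item[ii)] Let $m>p\geqslant0$. If $H^i(\Fc_{m-p-1-i})=0$ for $1\leqslant i\leqslant n+1-p$, then $\Tor^S_p(N,k)_m=0$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\Zc_p$ and $\Bc_p$ for the cycles and boundaries of $\Kc_\bullet=\Kc^m_\bullet$, and let $i\geqslant1$. By Lemma \ref{lem:local} the sheaf $\Zc_p/\Bc_p$ has finite support, so $H^i(\Bc_p)\to H^i(\Zc_p)$ is onto. We also have the exact sequence $H^i(\Kc_{p+1})\to H^i(\Bc_p)\to H^{i+1}(\Zc_{p+1})$. Descending induction on $p$ gives
\begin{equation}\label{eq:chase}
H^{i+j}(\Kc_{p+1+j})=0\ \text{ for all }j\geqslant0\quad\Longrightarrow\quad H^i(\Zc_p)=0.
\end{equation}

For $p=0$ this says that $H^i(\Fc_m)=0$ as soon as $H^{i+j}(\Fc_{m-1-j})=0$ for all $j\geqslant0$. Statement i) follows by induction on $i+m$.

Under the hypothesis of ii) we have $H^i(\Kc_{p+1+i})=0$ for all $i\geqslant1$, so $H^1(\Zc_{p+1})=0$ by \eqref{eq:chase}. Hence $H^0(\Kc_{p+1})\to H^0(\Bc_p)$ is onto. Since $\Bc_p=\Zc_p$ by Lemma \ref{lem:local}, the complex $H^0(\Kc_\bullet)$ is exact in position $p$, and \eqref{eq:tor} applies.
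\end{proof}

These two lemmas suffice for the matrix representation.

\begin{thm}\label{thm:quadratic}
If $\mu$ satisfies $\mathrm{(A1)}$ and $\mathrm{(A2)}$, then $\MM_\mu$ is a minimal presentation matrix of $N$, and its maximal minors have greatest common divisor $H^{\deg(\phi)}$.
\end{thm}

\begin{proof}
By (A1) and Lemma \ref{lem:chase} i), $H^i(\Fc_m)=0$ whenever $i\geqslant1$ and $i+m\geqslant1$. Lemma \ref{lem:chase} ii) then gives
\begin{equation}\label{eq:reg}
\Tor^S_p(N,k)_m=0\qquad(m\geqslant p+2).
\end{equation}
For $p=0$ this shows that $N$ is generated by $N_0$ and $N_1$, hence by $N_0=J_\mu$ in view of (A2). Thus $N=(J_\mu\otimes_kS)/Q_\mu$. For $p=1$ it shows that $Q_\mu$ is generated in degrees $1$ and $2$. This proves the first assertion.

By Section \ref{ssec:det} it remains to show that $N$ has rank $\deg(\phi)$ over $S/(H)$. For $m\geqslant0$ the sheaf $\Fc_m$ has no higher cohomology, so
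$$\dim_kN_m=\chi(\Fc_m)=\chi(\Oc(\mu+m\gamma))-\sum_{\pf\in V(I)}\dim_k\Oc_{\Xr,\pf}/I_\pf^mJ_\pf.$$
The sheaf $\Oc(\mu)$ has rank one, so the first term is $(\Oc(\gamma)^n)\,m^n/n!+O(m^{n-1})$ by asymptotic Riemann--Roch \cite[Section VI.2]{Kol96}. The term at $\pf$ is $e(I_\pf)\,m^n/n!+O(m^{n-1})$, because $I_\pf^{m+1}\subset I_\pf^mJ_\pf\subset I_\pf^m$. By \eqref{eq:degree},
$$\dim_kN_m=\deg(\phi)\deg(H)\,\frac{m^n}{n!}+O(m^{n-1}).$$
Since $S/(H)$ has multiplicity $\deg(H)$, the rank of $N$ is $\deg(\phi)$.
\end{proof}

\begin{rmk}
The proof of \cite[Lemma 3.2]{CW26} uses the equality $\depth(I,R)=n$, which can fail for $n\geqslant3$: on $(\PP^1)^3$ the ideal $I$ lies in a prime of height two. The argument above is not affected, since it uses regular sequences only in the local rings at the base points.
\end{rmk}

\subsection{Linear matrix representations}
With one more step of vanishing, the same lemmas produce admissible degrees. The range below is the one considered in \cite{Bot11} and \cite[Theorem 3.11]{CW26}.

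\begin{thm}\label{thm:linear}
Suppose that $H^i(\Oc(\mu-i\gamma))=0$ for $1\leqslant i\leqslant n$. Then $\mu$ is admissible and all columns of $\MM_\mu$ are linear. This applies to $\mu=n\gamma$.
\end{thm}

\begin{proof}
As $\dim\Xr=n$, the hypothesis says that $H^i(\Fc_{-i})=0$ for all $i\geqslant1$. By Lemma \ref{lem:chase} i), $H^i(\Fc_m)=0$ whenever $i\geqslant1$ and $i+m\geqslant0$. This contains (A1) and (A3). By Lemma \ref{lem:chase} ii), $\Tor^S_p(N,k)_m=0$ for all $m>p$. The case $p=0$ gives (A2), and the case $p=1$ excludes quadratic columns. The last assertion follows from \eqref{eq:demazure}.
\end{proof}

\section{Local properties and existence of coefficient ideals}\label{sec:ideal}

\subsection{Proper sequences and linear type}
The definition in \cite{CW26} has two more conditions, which are shown there to follow from (C1) and (C2). We never use them, but we check them so that Theorem \ref{thm:main} ii) holds under either definition.

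\begin{prop}\label{prop:local}
Let $J$ be a coefficient ideal, let $\pf\in V(I)$, and keep the notation of the proof of Lemma \ref{lem:local}.
\begin{itemize}
\item[i)] The sequence $g_1,\dots,g_n$ is proper with respect to $J_\pf$, that is, $g_{i+1}H_1(g_1,\dots,g_i;J_\pf)=0$ for $1\leqslant i<n$.
\item[ii)] The ideal $I_\pf$ is of linear type with respect to $J_\pf$, that is, the kernel of $J_\pf\otimes_kS\to E_{\geqslant0}$ is generated in degree one.
\end{itemize}
\end{prop}

\begin{proof}
A Koszul $1$-cycle with coefficients in $J_\pf$ is a boundary with coefficients in $A$, because the sequence is regular. Its product with $g_{i+1}\in J_\pf$ is a boundary with coefficients in $J_\pf$. This gives i). For ii), we have $\Tor_1^S(E_{\geqslant0},k)_m=H_1(\mathbf x;E)_m=0$ for $m\geqslant2$ by Lemma \ref{lem:local}.
\end{proof}

\subsection{Integral closures}
We use two basic facts on blowing up closed points of a regular surface. An ideal of finite colength becomes invertible after finitely many such blow-ups \cite[Tag 0AHH]{Stacks}. Each blow-up $\pi$ satisfies $\pi_*\Oc=\Oc$ and $R^i\pi_*\Oc=0$ for $i\geqslant1$ \cite[Proposition V.3.4]{Har77}.

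\begin{thm}\label{thm:exist}
If $n=2$, then $I$ has a coefficient ideal.
\end{thm}

\begin{proof}
Let $A$ be the local ring at a base point $\pf$. Choose a composition of point blow-ups $Y\to\Spec A$ such that the ideal $\Lc=I_\pf\Oc_Y$ is invertible. Then $H^0(Y,\Oc_Y)=A$ and $H^1(Y,\Oc_Y)=0$. Thus $J(\pf)=H^0(Y,\Lc)$ is an ideal of $A$ containing $I_\pf$.

The $f_i$ generate $\Lc$ and the closed fiber of $Y$ is a curve, so two general $k$-linear combinations $g_1,g_2$ of the $f_i$, viewed as sections of $\Lc$, have no common zero on that fiber. Since $Y$ is proper over the local scheme $\Spec A$, they have no common zero at all. Hence the Koszul complex
$$0\longrightarrow\Oc_Y\longrightarrow\Lc\oplus\Lc\xrightarrow{(g_1,\,g_2)}\Lc^2\longrightarrow0$$
is exact. From $H^1(Y,\Oc_Y)=0$ we obtain
$$I_\pf J(\pf)\subset H^0(Y,\Lc^2)=(g_1,g_2)J(\pf)\subset I_\pf J(\pf).$$

Let $J\subset R$ be the ideal spanned by the forms whose germ at every base point $\pf$ lies in $J(\pf)$, in any local trivialization. It contains $I$. It is saturated, because at each point some form in $B$ does not vanish. Finally $J_\pf=J(\pf)$. Indeed, write an element of $J(\pf)$ as a quotient $a/b$ of forms with $b(\pf)\neq0$, and take a form $w$ that vanishes at the other base points but not at $\pf$. Then $aw^j\in J$ for large $j$, and $a/b=aw^j/bw^j$. So (C1), (C2) and (C3) hold.
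\end{proof}

\begin{rmk}
The ideal $J(\pf)$ is the integral closure of $I_\pf$, and the local part of this proof is the usual proof of the Lipman--Teissier equality $(\overline{I_\pf})^2=(g_1,g_2)\overline{I_\pf}$; see \cite[Section 5]{LT81}. The equality is also quoted in \cite[Section 4.2]{CW26}, in the study of derivative ideals.
\end{rmk}

\section{Sizes of the matrices}\label{sec:size}

Condition (A3) was not needed in Theorem \ref{thm:quadratic}. Its role is to keep the quadratic columns out of the second syzygies of $N$.

\begin{thm}\label{thm:square}
Let $J$ be a coefficient ideal and let $\mu$ be admissible. Let $\ell_0,\dots,\ell_n\in S_1$ be linearly independent forms whose common zero $z$ lies outside $\Sr$, and put $f_i'=\ell_i(\mathbf f)$. Then $\MM_\mu$ is square if and only if $\Syz(\mathbf f';J)_\mu=0$.
\end{thm}

\begin{proof}
The map $(a_0,\dots,a_n)\mapsto\sum a_i\ell_i$ identifies $\Syz(\mathbf f';J)_\mu$ with the space of elements of $Q_{\mu,1}$ that vanish at $\mathbf x=z$. So $\Syz(\mathbf f';J)_\mu=0$ if and only if the linear columns of $\MM_\mu$, evaluated at $z$, are linearly independent over $k$.

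If $\MM_\mu$ is square, then its determinant is a nonzero constant times $H^{\deg(\phi)}$, and $H(z)\neq0$. All columns of $\MM_\mu(z)$ are therefore independent.

Conversely, suppose that the linear columns are independent at $z$. Then they are independent over $S$. We have $\Tor^S_2(N,k)_m=0$ for $m\geqslant4$ by \eqref{eq:reg}, and for $m=3$ by (A3) and Lemma \ref{lem:chase} ii). As $\MM_\mu$ is a minimal presentation matrix, its kernel is generated by relations $\sum u_iL_i=0$ of degree at most two. In such a relation the coefficients $u_{l+1},\dots,u_c$ are constants, and they vanish because $L_{l+1},\dots,L_c$ are independent modulo $S_1Q_{\mu,1}$. Then $u_1,\dots,u_l$ vanish too. Hence $\MM_\mu$ is injective. Its cokernel is a torsion module, so it is square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part i) is given by Theorems \ref{thm:quadratic} and \ref{thm:linear}, and part ii) by Theorem \ref{thm:exist}. Part iii) is Theorem \ref{thm:square}, since $n+1$ generic linear forms meet in a point outside $\Sr$.
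\end{proof}

\section{An example}\label{sec:ex}

We close with a surface whose base point is not l.c.i.

\begin{ex}
Let $\Xr=\PP^2$, $R=k[s_0,s_1,s_2]$, $\gamma=3$ and
$$f_0=s_0^2s_2,\qquad f_1=s_0s_1s_2+s_1^3,\qquad f_2=s_1^2s_2,\qquad f_3=s_0^3.$$
The only base point is $\pf=(0:0:1)$, where $I_\pf=\mf^2$. By \eqref{eq:degree}, $\deg(\phi)\deg(H)=9-4=5$. Theorem \ref{thm:exist} gives $J=(s_0,s_1)^2$.

Take $\mu=2$, so that $J_2$ has the basis $s_0^2,s_0s_1,s_1^2$. Conditions (A1) and (A3) hold, because $\Oc(-1)$ has no cohomology and $R_2\to\Oc_{\Xr,\pf}/\mf^2$ is onto. In a relation $\sum a_if_i=0$ with $a_i\in J_2$, the terms free of $s_2$ force $a_1=a_3=0$. Hence $Q_{2,1}$ is spanned by $s_1^2x_0-s_0^2x_2$, and $S_1N_0$ has dimension $12-1=11$. This is also the dimension of $N_1=((s_0,s_1)^4)_5$, so (A2) holds.

The single linear column is nonzero at a general point, so $\MM_2$ is square by Theorem \ref{thm:square}. With $P=x_0^2+x_2x_3$, direct substitution shows that we may take
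$$\MM_2=\begin{pmatrix}-x_2&x_0x_1&0\\0&-P&x_0x_1\\x_0&0&-P\end{pmatrix},\qquad
\det\MM_2=x_0^3x_1^2-x_2(x_0^2+x_2x_3)^2.$$
This quintic is the implicit equation, and $\deg(\phi)=1$.
\end{ex}

\end{document}
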